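\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dbl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{The number of toric actions on a Boothby--Wang manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

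\begin{abstract}
Lerman gave a lower bound for the number of conjugacy classes of 3-tori in the contactomorphism group of a prequantum circle bundle over a Hirzebruch surface. We prove that his bound is the exact number. More generally, for every closed integral symplectic 4-manifold with $b_1=0$, the toric actions on the circle bundle correspond bijectively, up to conjugacy, to the toric actions on the base. In higher dimensions we show that every toric action on such a bundle contains a free Reeb circle action. For all $\ell\geq1$ and $n\geq2$ we obtain a simply connected contact $(2n+1)$-manifold with exactly $\ell$ toric actions.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $a\geq b\geq1$ and give the two factors of $S^2\times S^2$ the areas $a$ and $b$. Karshon \cite{K} proved that the symplectomorphism group has exactly $\lceil a/b\rceil$ conjugacy classes of maximal tori. Lerman \cite{L2} lifted these tori to the Boothby--Wang circle bundle $(P,\xi)$ and showed that the resulting 3-tori are not conjugate in the contactomorphism group $\Diff(P,\xi)$. Thus for every $\ell$ some contact structure on $S^2\times S^3$ has \emph{at least} $\ell$ toric actions. The argument gives no upper bound, since a torus in $\Diff(P,\xi)$ has no evident reason to commute with any conjugate of the fibrewise circle action.

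We show in Theorem~\ref{main} that a 3-torus always does. If $(B,\omega)$ is any closed integral symplectic 4-manifold with $b_1(B)=0$, then every toric action on its Boothby--Wang manifold is conjugate to the lift of a toric action on $(B,\omega)$. So Lerman's bound is exact, for even and odd Hirzebruch surfaces alike. In higher dimensions every toric action is lifted from some toric base $B'$. Under a positivity hypothesis we identify the cohomology ring and symplectic class of $B'$. This suffices to replace ``at least $\ell$'' by ``exactly $\ell$'' in every odd dimension greater than three (Corollary~\ref{count}). Unlike Karshon, we must restrict the count to tori of the largest dimension: each of Lerman's groups also has infinitely many conjugacy classes of maximal tori that are circles (Proposition~\ref{circles}).

Boyer \cite{B} extended the lifting construction to orbifold bases, and Boyer and Pati \cite{BP} used it to obtain further lower bounds. The exact counts of Boyer and T{\o}nnesen-Friedman \cite{BT} on $T^2\times S^3$ concern the tori that contain a fixed Reeb flow. Toric actions on symplectic 4-manifolds are enumerated by Karshon, Kessler and Pinsonnault \cite{KKP}, and our theorem transfers their counts to contact 5-manifolds. Contact homology has been used to distinguish toric or Boothby--Wang contact structures in \cite{AM,AMR,BP,EGH,H}.

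Our proof uses genus zero Gromov--Witten invariants of closed manifolds and the degeneration formula of Li and Ruan \cite{LR}. Two ideas are borrowed. From symplectic field theory \cite{EGH} we take the idea that the curves in a cap define a function on a space in which each filling defines a point. From Maulik and Pandharipande \cite{MP} and Hu, Li and Ruan \cite{HLR} we take the triangular relation between descendant insertions and tangency conditions.

\section{Preliminaries}

This section fixes notation and states the facts on contact toric manifolds and Gromov--Witten invariants that we use. Cohomology has real coefficients unless otherwise indicated.

\subsection{Boothby--Wang manifolds and toric actions}
Let $(B,\omega)$ be a closed connected integral symplectic manifold of dimension $2n\geq4$. A {\bf Boothby--Wang manifold} over $B$ is a principal $\R/\Z$-bundle $\pi:P\to B$ with a connection form $\alpha$ such that $d\alpha=\pi^*\omega$ \cite{BW}. We call $\alpha$ a {\bf Boothby--Wang form} for $\xi=\ker\alpha$. The symplectization of $P$ is $(0,\infty)\times P$ with the form $d(r\alpha)$.

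Collapsing the circles at $r=\frac12$ in $[\frac12,1]\times P$ gives a symplectic disc bundle $Y\to B$. We denote its Euler class by $-L$, so that $L\in H^2(B;\Z)$ lifts $[\omega]$. The Gysin sequence gives $b_1(P)=b_1(B)$, and
\begin{equation}\label{gysin}
H^2(P;\Z)=H^2(B;\Z)/\Z L\qquad\text{if } b_1(B)=0 .
\end{equation}

\begin{definition}
We say that $(B,\omega)$ is {\bf adjoint nef} if, for some compatible almost complex structure, every holomorphic sphere $C$ satisfies $c_1(B)\cdot C\leq L\cdot C$.
\end{definition}

By a {\bf toric action} on $(P,\xi)$ we mean a torus $T\subset\Diff(P,\xi)$ of dimension $n+1$. Let $N\subset\ft$ be its integral lattice. The {\bf moment cone} of $T$ is the image of the symplectization in $\ft^*$, together with $0$. We write $\sigma\subset\ft$ for the dual cone.

\begin{theorem}[Lerman \cite{L1,L2}]\label{lerman}
Suppose that $b_1(P)=0$.
\begin{enumerate}
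\item The cone $\sigma$ is rational, polyhedral, strictly convex and of full dimension. Each of its proper faces is generated by part of a basis of $N$.
\item Two toric actions are conjugate in $\Diff(P,\xi)$ if and only if an isomorphism of lattices identifies their moment cones.
\item If the moment cone is the cone over $\Delta\times\{1\}$, where $\Delta$ is an integral Delzant polytope, then $P$ is equivariantly the Boothby--Wang manifold of the symplectic toric manifold with polytope $\Delta$. Conversely, the lifted action on that Boothby--Wang manifold has this moment cone.
\end{enumerate}
\end{theorem}

The remaining cases of the classification in \cite{L1}, namely free actions and cones containing a line, have $b_1>0$. In (3) the polytope is the convex hull of the primitive edge generators of the cone. Hence two such cones are isomorphic exactly when the polytopes are equivalent as lattice polytopes.

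As in \cite{K,L2}, let $\Delta(a,b,m)$ be the trapezoid with vertices $(0,0)$, $(0,b)$, $(a-\frac m2b,b)$ and $(a+\frac m2b,0)$. Here $m\geq0$ is an integer, $b$ and $a-\frac m2b$ are positive integers, and $a\geq b$ if $m=0$. Let $M(a,b,m)$ be the corresponding Hirzebruch surface and $P(a,b,m)$ its Boothby--Wang manifold. By \cite{K}, the toric actions on $M(a,b,m)$ are, up to conjugacy, exactly those with the pairwise inequivalent polygons
\begin{equation}\label{karshon}
\Delta(a,b,m'),\qquad m'\equiv m \pmod 2,\quad 0\leq m'<2a/b .
\end{equation}

\subsection{Gromov--Witten invariants}
All curves in this subsection are connected and of genus zero. For a closed symplectic manifold $(X,\Omega)$ let $\langle\tau_{j_1}(y_1),\dots,\tau_{j_m}(y_m)\rangle_A$ denote the descendant invariants \cite{FO,R}, \cite[\S3]{HLR}. We omit $\tau_0$ from the notation. An invariant vanishes if, for some tame almost complex structure, no stable map meets cycles dual to the insertions. A primary invariant is a count of curves when the curves meeting these cycles are cut out transversally. Only finitely many classes of bounded area have nonzero invariants.

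Let $\Lambda$ be the field of series $\sum c_jq^{\lambda_j}$ with $c_j,\lambda_j\in\R$ and $\lambda_j\to\infty$. Given a finite sum $t=\sum t_l\,\tau_{j_l}(\theta_l)$, with even classes $\theta_l$ and formal variables $t_l$, put
\[
\dbl{\cdots}=\sum_{A,m}\frac{q^{\Omega(A)}}{m!}\langle\cdots,t^m\rangle_A\in\Lambda[[t]] .
\]
Here $t^m$ stands for $m$ insertions of $t$. Let $e_c$, $e^c$ be dual bases of $H^\ev(X)$. We use the divisor equation and, for even classes, the WDVV equation and the topological recursion relation:
\begin{align}
\sum_c\dbl{w,x,e_c}\dbl{e^c,y,z}&=\sum_c\dbl{w,z,e_c}\dbl{e^c,y,x},\label{wdvv}\\
\dbl{\tau_j(x),y,z}&=\sum_c\dbl{\tau_{j-1}(x),e_c}\dbl{e^c,y,z}\qquad(j\geq1).\label{trr}
\end{align}
Both hold separately for each total homology class.

A {\bf filling} $W$ of $(P,\alpha)$ is a compact symplectic manifold with boundary collar $(1-\epsilon,1]\times P$. A {\bf cap} $U$ is one with boundary collar $[1,1+\epsilon)\times P$. Collapsing the boundary circles gives closed symplectic manifolds $\overline W$ and $\overline U$ containing $B$ as a divisor. Their relative invariants are written $\langle\cdots\mid(k_1,\delta_1),\dots,(k_l,\delta_l)\rangle_A$. The $k_s\geq1$ are contact orders with sum $A\cdot B$, and $\delta_s\in H^*(B)$. A relative stable map projects to an ordinary one, so the vanishing principle above applies to these invariants too.

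\begin{theorem}[Degeneration formula \cite{LR}; see also {\cite[\S3]{HLR}}]\label{deg}
Consider an invariant of $W\cup U$ with insertions pulled back from $\overline W\cup_B\overline U$, summed over the classes with a given image in that space. It equals a sum over decorated bipartite trees. The vertices carry relative invariants of $\overline W$ or $\overline U$, and the class and the insertions are distributed among them. Each edge carries a contact order and a pair of dual basis elements of $H^*(B)$. A tree contributes the product of its relative invariants and its contact orders, divided by the order of its automorphism group. The areas of the vertices add up to the area of the class.
\end{theorem}

The manifold $\overline Y$ is a sphere bundle over $B$. Let $f$ be its fibre class and let $\iota:H^*(B)\to H_c^{*+2}(\inte Y)$ be the Thom isomorphism. The invariants in multiples of $f$ reduce to those of $\C P^1$ (see \cite[\S1]{MP} and \cite[\S\S5, 7]{HLR}):
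\begin{equation}\label{fibre}
\langle\tau_j(\iota\delta)\mid(k,\delta')\rangle_{kf}=
\begin{cases}0,& j<k-1,\\ \frac1{k!}\int_B\delta\delta',& j=k-1.\end{cases}
\end{equation}

\section{Main theorem}

\begin{theorem}\label{main}
Let $(P,\xi)$ be a Boothby--Wang manifold over $(B^{2n},\omega)$, where $n\geq2$ and $b_1(B)=0$. Let $T\subset\Diff(P,\xi)$ be any toric action.
\begin{enumerate}
\item The torus $T$ contains the Reeb flow of a Boothby--Wang form for $\xi$. The base $(B',\omega')$ of this form is toric, and $T$ is the lift of its torus.
\item If $n=2$, then $(B',\omega')$ is symplectomorphic to $(B,\omega)$. Lifting is a bijection from the conjugacy classes of 2-tori in $\Symp(B,\omega)$ to the conjugacy classes of 3-tori in $\Diff(P,\xi)$.
\item If $n$ is arbitrary and $B$ is toric and adjoint nef, then a ring isomorphism $H^*(B;\Z)\to H^*(B';\Z)$ takes $[\omega]$ to $[\omega']$. In particular $(P,\xi)$ has finitely many toric actions up to conjugacy.
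\end{enumerate}
\end{theorem}

\begin{corollary}\label{count}
\begin{enumerate}
\item The contactomorphism group of $P(a,b,m)$ has exactly $\lceil a/b\rceil$ conjugacy classes of 3-tori if $m$ is even, and exactly $\lceil a/b-1/2\rceil$ if $m$ is odd.
\item For all $n\geq2$ and $\ell\geq1$ there is a closed simply connected contact $(2n+1)$-manifold with exactly $\ell$ conjugacy classes of toric actions.
\end{enumerate}
\end{corollary}

Here is the idea of the proof. We cap off $P$ and count the curves of least degree through a point of the cap. The count depends on insertions placed in the filling. For the filling $Y$, whose compactly supported cohomology is generated by the Thom class, any two such counts are functionally dependent. The degeneration formula carries this dependence over to every filling. On the other hand, if $T$ contains no free Reeb circle, then $\sigma$ supplies two caps and a filling with independent counts. This proves (1). Parts (2) and (3) come from the WDVV equation for the curves that join $B$ to $B'$.

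\subsection{Curves of degree one}

\begin{definition}
A {\bf marked cap} is a cap $(U,\Omega)$ with the following data:
\begin{itemize}
\item closed connected submanifolds $D_1,\dots,D_s\subset\inte U$ of codimension two, meeting transversally, with union $D$;
\item a compatible almost complex structure $J$ near $D$ for which each $D_j$ is holomorphic;
\item positive rational numbers $h_j$, with $h_1=1$;
\item a point $p\in D_1$ that lies on no other $D_j$.
\end{itemize}
Put $H=\sum h_j[D_j]$, and call $H\cdot A$ the {\bf degree} of a class $A$. We require:
\begin{enumerate}
\item[(C1)] the form $r\alpha$ extends to a primitive of $\Omega$ on $U\smallsetminus D$;
\item[(C2)] every nonconstant $J$-sphere in $D$ has degree at least $0$, and degree at least $1$ if it passes through $p$;
\item[(C3)] the odd Betti numbers of $U$ vanish.
\end{enumerate}
\end{definition}

On $\overline U$ and on $W\cup U$ we always use almost complex structures that extend $J$. By (C1) the class $[\Omega]+[B]$ vanishes on $\overline U\smallsetminus D$. Hence there are real numbers $\kappa_j$ with
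\begin{equation}\label{area}
[\Omega]=\sum\kappa_j[D_j]-[B]\quad\text{in }H^2(\overline U).
\end{equation}

\begin{lemma}\label{curves}
Let $u$ be a nonconstant genus zero stable map to $\overline U$ or $W\cup U$.
\begin{enumerate}
\item The degree of $u$ is at least $0$. It is at least $1$ if $u$ passes through $p$.
\item If $u$ has degree $0$ and is not contained in $D$, then it misses $D$.
\item If $u$ has degree $1$, passes through $p$ and is not contained in $D$, then exactly one nonconstant component meets $D$. It does so once, transversally, at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
By positivity of intersections, a component not contained in $D$ has positive degree if it meets $D$, and degree $0$ otherwise. Its degree is at least $1$ if it passes through $p$. With (C2) this gives (1). A connected curve that meets $D$ without lying in $D$ has a component with the same property. This gives (2).

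In (3) a nonconstant component $C_0$ through $p$ has degree $1$, and all other components have degree $0$. So $C_0$ is the only component that meets $D$ without lying in it, and it meets $D$ once, transversally, at $p$. If some nonconstant component lay in $D$, connectedness would force one such component to pass through $p$. It would then have degree at least $1$, which is impossible.
\end{proof}

Let $W$ be a filling, and let the classes $\theta_l$ in $t$ belong to $H_c^\ev(\inte W)$. Write $\dbl{\cdots}_d$ for the contribution of the classes of degree $d$ in $W\cup U$, and put
\[
F_{W,U}(t)=\dbl{\pt}_1 .
\]
Fix a homogeneous basis $\delta_0=1,\delta_1,\dots$ of $H^\ev(B)$, with dual basis $\delta^i$. For $k\geq1$ define, using the relative invariants of $\overline W$,
\[
a^W_{k,i}(t)=k\sum_{A,m}\frac{q^{\Omega(A)}}{m!}\langle t^m\mid(k,\delta^i)\rangle_A .
\]

\begin{lemma}\label{poly}
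For every marked cap $U$ there is a polynomial $Q_U$ over $\Lambda$, in finitely many variables $a_{k,i}$, with the following property. For every $W$ and $t$, the difference $F_{W,U}(t)-Q_U(a^W(t))$ is constant.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{deg}, placing the point constraint at $p$. Trees without edges contribute a constant. In any other contributing tree, a vertex on the side of $\overline U$ has $A\cdot B>0$. Its degree is positive: otherwise its curves would miss $D$ by Lemma~\ref{curves}(2), and would have negative area by \eqref{area}. The vertex carrying the point has degree at least $1$, so it is the only vertex on this side.

Each vertex on the side of $\overline W$ therefore has a single edge, and by parity this edge carries even classes. So the required identity holds with
\[
Q_U=\sum_{l\geq1}\frac1{l!}\sum_{\deg A=1}\ \sum_{k_s,i_s}q^{\Omega(A)}
\langle\pt\mid(k_1,\delta_{i_1}),\dots,(k_l,\delta_{i_l})\rangle_A\,
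a_{k_1,i_1}\cdots a_{k_l,i_l}.
\]
By Lemma~\ref{curves}(3) and \eqref{area}, a nonzero term satisfies $0<\Omega(A)=\kappa_1-\sum k_s$. Hence the sum is finite.
\end{proof}

We now take $W=Y$. Put $Z=Y\cup U$, and identify $B$ with the zero section of $Y$. Restriction $H^\ev(Z)\to H^\ev(B)$ is onto, because its cokernel embeds in $H^{\mathrm{odd}}(U,\partial U)$, which vanishes by (C3).

\begin{lemma}\label{local}
Consider an invariant of $Z$ of degree $0$ that has an insertion $\tau_j(\iota\delta)$. It equals the invariant of $\overline Y$ with no contact conditions in which each class $y$ is replaced by the pull-back of $y|_B$. In particular it does not depend on $U$. If $B$ is adjoint nef, it vanishes unless its class $A$ satisfies $c_1(Z)\cdot A\leq0$.
\end{lemma}

\begin{proof}
Collapsing $\overline Y$ onto $B$ gives a homotopy equivalence $Z\to\overline Y\cup_B\overline U\to\overline U$. So Theorem~\ref{deg} applies to each homology class separately and to all insertions, with the stated restrictions to $\overline Y$. As in the previous proof, no vertex of degree $0$ on the side of $\overline U$ has an edge. Because of the insertion $\iota\delta$, the tree is a single vertex on the side of $\overline Y$.

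Given a compatible almost complex structure on $B$, choose one on $\overline Y$ that makes the projection holomorphic. A contributing class is then a sum of classes of holomorphic spheres in the zero section. Since $c_1(Z)|_B=c_1(B)-L$, the last claim follows.
\end{proof}

\begin{proposition}\label{key}
Let $U$ and $U'$ be marked caps of $(P,\alpha)$.
\begin{enumerate}
\item For every filling $W$ and every $t$ we have $dF_{W,U}\wedge dF_{W,U'}=0$.
\item Suppose that $F_{W,U}$ is nonconstant for some $W$ and $t$. Then $Z=Y\cup U$ has a class $A$ of degree $1$ with $A\cdot B\neq0$ and $\langle\pt\rangle_A\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $K\geq1$ so that $Q_U$ and $Q_{U'}$ involve only the variables $a_{k,i}$ with $k\leq K$. On $Y$ take
\[
t=\sum_{0\leq j<K}\ \sum_i t_{j,i}\,\tau_j(\iota\delta_i).
\]

\emph{Step 1: the series $a^Y_{k,i}$ with $k\leq K$ have invertible Jacobian at $t=0$.} Make the projection $\overline Y\to B$ holomorphic. A class contributing to $a^Y_{k,i}$ has the form $kf+C$, where $C$ is a sum of classes of holomorphic spheres in the zero section. Its area is $k/2$ if $C=0$ and is larger otherwise. Divide row $(k,i)$ of the Jacobian by $q^{k/2}$. By \eqref{fibre}, modulo positive powers of $q$ the result is block triangular with invertible diagonal blocks. This proves the claim.

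\emph{Step 2: there is a 1-form $\eta$ in the variables $t$, independent of $U$, such that $F=F_{Y,U}$ satisfies}
\begin{equation}\label{eta}
dF=\frac{\partial F}{\partial t_{0,0}}\,\eta .
\end{equation}
Let $\mathcal H=H^\ev(B)\otimes\Lambda[[t]]$, and define a linear functional on $\mathcal H$ by $\lambda(\delta)=\dbl{\iota\delta,\pt,H}_1$. Since $H\cup\iota\delta=0$, the divisor equation gives
\[
\partial F/\partial t_{j,i}=\dbl{\tau_j(\iota\delta_i),\pt,H}_1 .
\]
Extend each $\delta_i$ to a homogeneous class $\tilde\delta_i$ on $Z$. Put $S_{0,i}=\delta_i$. By Lemma~\ref{local} there are elements $S_{j,i}$ ($j\geq1$) and $R_i$ of $\mathcal H$, independent of $U$, such that
\[
\sum_c\dbl{\tau_{j-1}(\iota\delta_i),e_c}_0\,e^c=\iota S_{j,i},\qquad
\sum_c\dbl{[B],\tilde\delta_i,e_c}_0\,e^c=\iota R_i .
\]

Let $y$ have positive cohomological degree. Then $\dbl{e^c,\pt,y}_d=0$ for $d<1$. Indeed, nonconstant maps are excluded by Lemma~\ref{curves}(1), and constant maps contribute nothing because $\pt\cup y=0$. So in the degree $1$ parts of \eqref{wdvv} and \eqref{trr}, the factor containing $\pt$ and $y$ has degree $1$ and the other factor has degree $0$. Equation \eqref{trr} becomes
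\[
\partial F/\partial t_{j,i}=\lambda(S_{j,i}).
\]
For $i\neq0$, equation \eqref{wdvv} becomes
\[
\lambda(R_i)=\sum_c\dbl{[B],H,e_c}_0\,\dbl{e^c,\pt,\tilde\delta_i}_1=0,
\]
where the last equality holds by Lemma~\ref{local} because $H|_B=0$.

At $t=0$ we have $R_i=\delta_i$ modulo positive powers of $q$. Hence $1$ and the $R_i$ with $i\neq0$ form a basis of $\mathcal H$. Let $\eta_{j,i}$ be the coefficient of $1$ when $S_{j,i}$ is expanded in this basis. Then $\partial F/\partial t_{j,i}=\lambda(1)\,\eta_{j,i}$, which is \eqref{eta}.

\emph{Step 3.} By \eqref{eta} we have $dF_{Y,U}\wedge dF_{Y,U'}=0$. By Lemma~\ref{poly} and Step 1, the polynomial 2-form $dQ_U\wedge dQ_{U'}$ then has zero Taylor series at the point $a^Y(0)$. So it vanishes identically. Pulling it back by $a^W$ proves (1).

In (2) the polynomial $Q_U$ is nonconstant, so $F$ is nonconstant by Step 1. Suppose that $F$ is constant on the $t_{0,0}$-axis, and subtract this constant. Then $F$ lies in the ideal $I$ generated by the other variables. If $F\in I^m$, then by \eqref{eta} all partial derivatives of $F$ lie in $I^m$, and hence $F\in I^{m+1}$. Thus $F=0$, a contradiction. On the axis, the divisor equation gives
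\[
F=\sum_{\deg A=1}q^{\Omega(A)}e^{t_{0,0}\,A\cdot B}\langle\pt\rangle_A .
\]
This series is nonconstant, and (2) follows.
\end{proof}

\subsection{Finding a free Reeb circle}
We use standard facts about toric varieties, for which see \cite{CLS}.

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $\Gamma$ be the convex hull of $N\cap\inte\sigma$. It is a lattice polyhedron with recession cone $\sigma$.

Suppose first that $\Gamma$ has a single vertex $v$, so that $N\cap\inte\sigma\subset v+\sigma$. Each primitive edge generator $u$ of the moment cone takes the value $1$ at some point of $N\cap\inte\sigma$. Hence $\langle u,v\rangle=1$. The moment cone is therefore the cone over a lattice polytope in the hyperplane $\langle\cdot,v\rangle=1$. This polytope is Delzant, because the facet $\sigma\cap u^\perp$ is generated by a basis of $N\cap u^\perp\cong N/\Z v$. Theorem~\ref{lerman}(3) now gives the result.

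It remains to rule out two distinct vertices $v$ and $v'$. Note that
\begin{equation}\label{minimal}
v=x+y,\quad x\in N\cap\inte\sigma,\quad y\in\sigma\qquad\Longrightarrow\qquad y=0,
\end{equation}
since $v$ is the midpoint of the points $x$ and $x+2y$ of $\Gamma$. In particular $v$ is primitive. The same holds for $v'$.

\emph{A filling and a cap.} Make $\sigma$ unimodular by star subdivisions at interior lattice points, beginning with $v$ and $v'$. Complete the fan by the cones $\tau+\R_{\geq0}(-v)$, where $\tau$ runs over the proper faces of $\sigma$. Make these cones unimodular by star subdivisions at points outside $\sigma$. Both steps are possible because the proper faces of $\sigma$ are already unimodular. Let $X$ be the resulting smooth projective toric variety, and let $D_w$ be the divisor of the primitive ray generator $w$.

A moment polytope for $X$ is obtained from the moment cone in three steps. First make small cuts near the apex. Then cut at $\langle\cdot,v\rangle=R$ for a large $R$. Finally make shallow cuts near this new facet. The corresponding symplectic cuts of the symplectization do not touch the hypersurface $\{r=1\}$ defined by $\alpha$. This hypersurface splits $X$ as $W\cup U$, where $W$ is a filling and $U$ is a cap of $(P,\alpha)$.

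We mark $U$ by the divisors $D_w$ with $w\notin\sigma$ and by the toric complex structure. The distinguished divisor is $D_{-v}$, and $p$ is a point of its open orbit. The weight of $D_w$ is $h(w)$, where
\[
h(x)=\min\{s\geq0\mid x+sv\in\sigma\}.
\]
Thus $h(-v)=1$. Condition (C1) holds because $U\smallsetminus D$ lies in the symplectization. For (C3), take a generic component of the moment map close to $\langle\cdot,v\rangle$. It is a Morse function with even indices, and $U$ is diffeomorphic to one of its superlevel sets.

We check (C2). The function $h$ is convex, vanishes on $\sigma$ and is linear on each cone of the fan. So $H=\sum_wh(w)[D_w]$ is nef, which is the first half of (C2).

Since $v$ is a vertex of $\Gamma$, there is $u\in\ft^*$ with $\langle u,v\rangle=1$ and $\langle u,x\rangle>1$ for all other $x\in N\cap\inte\sigma$. For $w\neq-v$, the point $w+(\lfloor h(w)\rfloor+1)v$ is such an $x$. Hence $\lfloor h(w)\rfloor+\langle u,w\rangle$ is positive for $w\neq-v$, and it is zero for $w=-v$. Let $C$ be a nonconstant sphere through $p$ and put $m_w=D_w\cdot C$. Then $\sum m_ww=0$. The $m_w$ with $w\neq-v$ are nonnegative, and they do not all vanish. Therefore
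\[
H\cdot C\geq\sum_wm_w\lfloor h(w)\rfloor=\sum_wm_w\bigl(\lfloor h(w)\rfloor+\langle u,w\rangle\bigr)>0 .
\]
The first sum is an integer, so $H\cdot C\geq1$.

\emph{The count.} Take $t=t_1[D_v]+t_2[D_{v'}]$. Then
\[
dF_{W,U}|_{t=0}=\sum_{\deg A=1}q^{\Omega(A)}\langle\pt\rangle_A\bigl((D_v\cdot A)\,dt_1+(D_{v'}\cdot A)\,dt_2\bigr).
\]
Consider a stable map of degree $1$ through $p$ that meets $D_v\cup D_{v'}$. By Lemma~\ref{curves}(3), one component $C_0$ meets $D$, transversally at $p$, and the other nonconstant components lie in $X\smallsetminus D$. The variety $X\smallsetminus D$ resolves the affine toric variety of $\sigma$, and the resolution is an isomorphism away from the fixed point. Let $E$ be the fibre over that point. It contains $D_v$, $D_{v'}$ and all compact curves of $X\smallsetminus D$. Hence $C_0$ meets $E$.

The curve $C_0$ also meets the open orbit of $X$. At each point $z$ of its domain, the orders of vanishing of the characters define a vector $\nu_z\in N$, and $\sum_z\nu_z=0$. The point over $p$ gives $-v$. All other $\nu_z$ lie in $\sigma$, and a point over $E$ gives a vector in $\inte\sigma$. By \eqref{minimal} this vector is $v$ and the remaining ones vanish. So $C_0$ is the closure of an orbit of the one-parameter subgroup $v$.

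These orbit closures are the fibres of an open subset $\C P^1\times(\C^*)^n\subset X$, and exactly one of them passes through $p$. Let $A_v$ be their class, so that $D_v\cdot A_v=1$ and $D_{v'}\cdot A_v=0$. Further components would add area. Hence $\langle\pt\rangle_{A_v}=1$, and every other contributing class has larger area. Thus
\[
q^{-\Omega(A_v)}\,dF_{W,U}|_{t=0}=dt_1\quad\text{modulo positive powers of }q .
\]
Keep $W$, and build a second cap $U'$ using $-v'$ in place of $-v$. The same argument shows that the leading term of $dF_{W,U'}|_{t=0}$ is a power of $q$ times $dt_2$. This contradicts Proposition~\ref{key}(1).
\end{proof}

\subsection{Comparing the two bases}
Let $\alpha$ and $\alpha'$ be Boothby--Wang forms on $P$ that define the same co-oriented contact structure. Objects associated with $\alpha'$ carry a prime.

\begin{proposition}\label{compare}
Suppose that $B$ is adjoint nef and that the rings $H^*(B)$ and $H^*(B')$ are generated in degree two. Then there are an integer $k\neq0$ and a homomorphism $\varphi:H^2(B;\Z)\to H^2(B';\Z)$, inducing the identity of $H^2(P;\Z)$, such that
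\begin{gather}
\varphi(L)=kL',\qquad\varphi(c_1(B)-L)=c_1(B')-L',\label{classes}\\
\int_Bx_1\cdots x_n=k\int_{B'}\varphi(x_1)\cdots\varphi(x_n)\quad\text{for all }x_i\in H^2(B;\Z).\label{top}
\end{gather}
\end{proposition}

\begin{proof}
Cut the symplectization along a very small and a very large multiple of $\alpha'$. The result is a sphere bundle over $B'$, and $\{r=1\}$ splits it as $W\cup U$. Mark $U$ by the outer section $D_1=B'$. Its normal bundle has Euler class $L'$, so (C1)--(C3) hold. In fact every nonconstant curve that meets $B'$ has positive degree.

Let $t$ be a variable times the class of the inner section. Make the projection to $B'$ holomorphic. Then the fibre class has smaller area than any other class of degree $1$ represented by a curve, and one fibre passes through $p$. So $F_{W,U}$ is nonconstant.

Now work in $Z=Y\cup U$, which contains $B$ and $B'$ as disjoint divisors. Let $\iota'$ be the Gysin map of $B'$. For a class $A$ of degree $1$ put
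\[
\beta_A(\delta,\gamma)=\langle\iota\delta,\iota'\gamma\rangle_A,\qquad\delta\in H^{2i}(B),\ \gamma\in H^{2j}(B').
\]
This vanishes unless $i+j=n+c_1(Z)\cdot A-2$. The divisor equation gives
\begin{equation}\label{ends}
\beta_A(1,\pt)=(A\cdot B)\langle\pt\rangle_A,\qquad\beta_A(\pt,1)=\langle\pt\rangle_A .
\end{equation}
By Proposition~\ref{key}(2), there are classes of degree $1$ with $\beta_A\neq0$ and $c_1(Z)\cdot A\geq2$. Let $A$ be such a class of least area, and put $k=A\cdot B$.

Since $H^1(B';\Z)=0$, the restriction $H^2(Z;\Z)\to H^2(B;\Z)$ is onto, with kernel generated by $[B']$. We may therefore define
\[
\varphi(z|_B)=z|_{B'}-(z\cdot A)L',\qquad z\in H^2(Z;\Z).
\]
This map induces the identity of $H^2(P;\Z)$. Taking $z=-[B]$ gives $\varphi(L)=kL'$.

Equation \eqref{wdvv} in the class $A$ reads
\[
\sum\langle\iota\delta,z,e_c\rangle_{A_1}\langle e^c,\iota'\gamma,[B']\rangle_{A_2}
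=\sum\langle\iota\delta,[B'],e_c\rangle_{A_1}\langle e^c,\iota'\gamma,z\rangle_{A_2},
\]
where the sums run over $c$ and over $A_1+A_2=A$. If $A_2$ has degree $0$, then a nonzero term has $A_2=0$, because its curves meet $B'$. These terms give $(z\cdot A)\beta_A(\delta,L'\gamma)$ on the left and $\beta_A(\delta,z|_{B'}\gamma)$ on the right.

If $A_1$ has degree $0$, we use Lemma~\ref{local}. The terms on the right vanish because $[B']|_B=0$. A term on the left is a value of $\beta_{A_2}$, and it vanishes unless $c_1(Z)\cdot A_2\geq2$. By the minimality of $A$, only $A_1=0$ contributes, and it gives $\beta_A(z|_B\delta,\gamma)$. Altogether,
\[
\beta_A(x\delta,\gamma)=\beta_A(\delta,\varphi(x)\gamma)\qquad\text{for all }x\in H^2(B;\Z).
\]
As $H^*(B)$ is generated in degree two, it follows that $\beta_A(1,\cdot)\neq0$. This forces $c_1(Z)\cdot A=2$ and $\beta_A(1,\pt)\neq0$. By \eqref{ends}, both $k$ and $\langle\pt\rangle_A$ are nonzero. The identity
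\[
\beta_A(x_1\cdots x_n,1)=\beta_A(1,\varphi(x_1)\cdots\varphi(x_n))
\]
now gives \eqref{top}. Finally, $c_1(Z)$ restricts to $c_1(B)-L$ on $B$ and to $c_1(B')+L'$ on $B'$. This gives the second equation of \eqref{classes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Apply Proposition~\ref{compare}. The $n$ invariant divisors through a fixed point of $B$ have intersection number $1$, so \eqref{top} forces $k=\pm1$. The map $k\varphi$ takes $L$ to $L'$, and it is bijective by \eqref{gysin}. The integral cohomology ring of a toric manifold is the quotient of the symmetric algebra on $H^2$ by the kernel of the intersection pairing. Hence, by \eqref{top}, the map $k\varphi$ extends to a ring isomorphism.

In particular the polytopes of $B$ and $B'$ have the same volume. Up to equivalence there are finitely many lattice polytopes of given dimension and volume \cite{LZ}. Finiteness now follows from Theorem~\ref{lerman}(2).
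\end{proof}

For (2) we need the following facts about a closed symplectic 4-manifold with $b_1=0$. See \cite{S,W} for expositions.
\begin{enumerate}
\item[(R1)] Suppose that $c_1\cdot[\omega]>0$ \cite{Liu,OO}, or that for generic $J$ there is a simple $J$-sphere with $c_1\geq2$ \cite{Mc1}. Then the manifold is rational: it is $\C P^2$ or $S^2\times S^2$ with a standard form, or a blow-up of one of these.
\item[(R2)] On a rational manifold, let $E$ be a class with $E^2+c_1\cdot E\geq0$. Then $E$ or $-c_1-E$ is a sum of classes of $J$-holomorphic curves. This follows from the wall crossing formula \cite{LL} and Taubes' theorem \cite{T}.
\item[(R3)] The blow-up of a rational manifold is determined up to symplectomorphism by its size \cite{Mc2}.
\end{enumerate}
The next lemma is a routine consequence.

\begin{lemma}\label{rational}
Let $B_1$ and $B_2$ be closed integral symplectic 4-manifolds with $b_1=0$ and $c_1\cdot[\omega]>0$. If an isometry of their intersection lattices preserves $c_1$ and $[\omega]$, then they are symplectomorphic.
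\end{lemma}

\begin{proof}
Both are rational by (R1). We use induction on $b_2$. Consider the integral classes $E$ with $E^2=-1$, $c_1\cdot E=1$ and positive area. If there are none, both manifolds are $\C P^2$ or both are $S^2\times S^2$, with the same areas.

Otherwise choose such a class $E$ of least area, and use the isometry to view it on both manifolds. The class $-c_1-E$ has negative area, so by (R2) the class $E$ is a sum of classes of simple $J$-curves. One of these curves, $C$, has $C\cdot E<0$, and hence $C^2<0$. For generic $J$, the index and adjunction inequalities make $C$ an embedded sphere with $C^2=-1$. Minimality of the area gives $C=E$.

Blow down this sphere in both manifolds. The isometry restricts to $E^\perp$, and $c_1\cdot[\omega]$ increases. By induction the blow-downs are symplectomorphic, and (R3) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
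Both $B$ and $B'$ are symplectic 4-manifolds with $b_1=0$, so their real cohomology is generated in degree two. By \eqref{gysin} they have the same $b_2$.

Suppose that one of them is adjoint nef. Apply Proposition~\ref{compare}, exchanging the two bases if necessary. The intersection form is unimodular, so \eqref{top} gives $k=\pm1$. Since $L^2=k^3L'^2$, we have $k=1$. Modulo torsion, $\varphi$ is then an isometric embedding between unimodular lattices of equal rank, hence an isometry. By \eqref{classes} it preserves the symplectic class and $c_1$. As $B'$ is toric, $c_1(B')\cdot L'>0$. So Lemma~\ref{rational} applies.

Suppose that neither is adjoint nef. Then $L'-c_1(B')$ is not nef on the toric surface $B'$. By the cone theorem there is an extremal rational curve $C$ with $c_1(B')\cdot C>L'\cdot C\geq1$. Hence $B'$ is $\C P^2$, or a Hirzebruch surface with fibres of area $1$. For generic $J$ the manifold $B$ contains a simple sphere with $c_1\geq2$, so it is rational by (R1). Since $b_2(B)\leq2$, it is toric, and the same description applies to it.

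If $b_2=1$, the area of a line is the order of $\pi_1(P)$ for both bases, and we are done. If $b_2=2$, the fibre class $f$ and the class $L$ form a basis of $H^2(B;\Z)$, with
\[
f^2=0,\qquad f\cdot L=1,\qquad c_1(B)=2L-(L^2-2)f,\qquad L^2\geq2 .
\]
By \eqref{gysin}, the number $L^2-2$ is the divisibility of $c_1(\xi)=\pi^*c_1(B)$. The same holds for $B'$, so $L^2=L'^2$. Lemma~\ref{rational} applies to the isometry $f\mapsto f'$, $L\mapsto L'$.

Thus $(B',\omega')$ is symplectomorphic to $(B,\omega)$ in all cases. So the polygon of $B'$ is the polygon of a toric action on $B$. By Theorem~\ref{lerman}, the lift of that action is conjugate to $T$. This proves that lifting is surjective. Every 2-torus in $\Symp(B,\omega)$ is Hamiltonian, because $b_1(B)=0$. If two such tori have conjugate lifts, then their polygons are equivalent, and they are conjugate by Delzant's theorem \cite{D}.
\end{proof}

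\subsection{Exact counts}

\begin{proposition}\label{product}
Let $a\geq b\geq2$ be integers and let $n\geq2$. The Boothby--Wang manifold of $(S^2)^n$ with areas $(a,\dots,a,b)$ has exactly $\lceil a/b\rceil$ conjugacy classes of toric actions.
\end{proposition}

\begin{proof}
By \eqref{karshon}, the base has toric actions with polytopes
\begin{equation}\label{prisms}
\Delta(a,b,2k)\times[0,a]^{n-2},\qquad0\leq k<a/b .
\end{equation}
They are pairwise inequivalent, since the longest edge has lattice length $a+kb$. The base is adjoint nef. By Theorem~\ref{main}(3) it therefore suffices to prove the following claim.

\emph{Let $B'$ be a symplectic toric manifold with ring $\Z[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$ and symplectic class $\sum s_ix_i$. Suppose that all $s_i\in\{a,b\}$ and that at most one $s_i$ is less than $a$. Then the polytope of $B'$ is a box with sides $s_i$, or else some $s_i$ is less than $a$ and the polytope is one of \eqref{prisms}.}

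We use induction on $n$, the case $n=1$ being clear. By Masuda and Panov \cite[Corollary 3.5 and \S5]{MaP}, a projective toric manifold with this ring is a Bott tower. So $B'=\mathbb P(\mathcal O\oplus\mathcal E)$ for a line bundle $\mathcal E$ over a toric manifold $B''$. The class $w$ of one of the two invariant sections satisfies $w^2=ew$, where $e=\pm c_1(\mathcal E)$.

Let $u\in H^2(B'';\Z)$ and $\mu\neq0$. The class $\mu w+u$ has square zero only if $2u=-\mu e$ and $u^2=0$. All such classes are proportional. After renumbering, $x_1,\dots,x_{n-1}$ therefore form a basis of $H^2(B'';\Z)$, and $x_n=w+u$; the sign of $w$ is fixed because the fibre has positive area. The equation $u^2=0$ gives $u=kx_j$ for some integer $k$ and some $j<n$.

The two sections have the symplectic classes $\sum_{i<n}s_ix_i\pm s_nkx_j$. Every class on the segment between these two is K\"ahler on $B''$, and so has nonzero top power. Hence $s_j>s_n|k|$. If $k=0$, the polytope is the product of a polytope of $B''$ with $[0,s_n]$, and induction applies. Otherwise $s_n=b<a$ and all other $s_i$ equal $a$. By induction $B''=(\C P^1)^{n-1}$, and $\mathcal E$ is pulled back from a line bundle of degree $\pm2k$ on one factor. The polytope is then $\Delta(a,b,2|k|)\times[0,a]^{n-2}$.
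\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
Part (1) follows from Theorem~\ref{main}(2) and \eqref{karshon}. For (2) with $\ell\geq2$, take $a=2\ell-1$ and $b=2$ in Proposition~\ref{product}. The total space is simply connected because $a$ and $b$ are coprime. For $\ell=1$ take the standard sphere. By Theorem~\ref{main}(1), each toric action on it is lifted from a toric base with $b_2=1$ and primitive symplectic class. The polytope of such a base is the standard simplex.
\end{proof}

\section{Maximal tori for contact structures on $S^2\times S^3$}

If $a$ and $b$ are coprime, then $P(a,b,0)$ is diffeomorphic to $S^2\times S^3$ \cite{WZ}. By Corollary~\ref{count}, the contact structure of $P(\ell,1,0)$ has exactly $\ell$ toric actions, for every $\ell\geq1$.

\begin{remark}
By Theorem~\ref{main}(2), two of the manifolds $P(a,b,m)$ are contactomorphic only if their bases are symplectomorphic. In particular Question~1 of \cite{L2} has a negative answer, as Boyer and Pati found using contact homology \cite[Theorem~1]{BP}. It also follows that $P(4,3,0)$ and $P(3,4,1)$ are not contactomorphic. These are $\mathcal D_{3,3,4,4}$ and $\mathcal D_{1,5,4,4}$ in the notation of \cite{BP}. So the equivalence criterion stated as Theorem~2 in the arXiv version of that paper needs a hypothesis that separates even from odd Hirzebruch surfaces.
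\end{remark}

We now show that no finite count is possible if maximal tori of all dimensions are included. The construction is a contact version of the nonlinear actions on spheres of Montgomery and Samelson \cite{MS}.

\begin{proposition}\label{circles}
Let $(P,\xi)$ be a closed contact toric 5-manifold with $b_1(P)=0$, for example $P(a,b,m)$. Then $\Diff(P,\xi)$ contains infinitely many pairwise non-conjugate circles that are maximal tori.
\end{proposition}

\begin{proof}
A primitive normal to a facet of the moment cone generates a circle. Its fixed set is the preimage of that facet, a closed connected oriented 3-manifold $M_0$.

Let $V$ be a contractible Stein surface of finite type whose boundary $\Sigma$ is not simply connected, such as the Mazur manifold of \cite{AkM}. Let $\rho$ be an exhausting strictly plurisubharmonic Morse function on $V$ with finitely many critical points. For large $c$, the subcritical domain $\{\rho+|z|^2\leq c\}\subset V\times\C$ is contractible and has simply connected boundary, so it is a 6-ball. By the Weinstein $h$-cobordism theorem \cite[Chapter~14]{CE}, its boundary is the standard contact $S^5$. Rotation of $z$ is a contact circle action on this sphere with fixed set $\Sigma$.

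Reverse the circles if necessary. Near a fixed point, both actions are then equivariantly contactomorphic to the rotation of the last coordinate in the standard $\R\times\C^2$. The Weinstein 1-handle is $U(2)$-invariant, so contact connected sums at fixed points can be formed equivariantly. Adding $j\geq2$ copies of the sphere does not change $(P,\xi)$. It produces a circle $S_j\subset\Diff(P,\xi)$ whose fixed set $M_j$ is the connected sum of $M_0$ and $j$ copies of $\Sigma$. By uniqueness of prime decompositions the $M_j$ are pairwise non-diffeomorphic. So the $S_j$ are pairwise non-conjugate.

Suppose that a 2-torus contains $S_j$. It preserves $M_j$. It cannot fix $M_j$ pointwise, since it would then act effectively on a normal 2-plane. So $M_j$ admits a nontrivial circle action. A closed oriented 3-manifold with such an action is prime, or is a connected sum of lens spaces and copies of $S^1\times S^2$ \cite{Ra}. But $M_j$ is not prime, and one of its prime summands is a homology sphere with nontrivial fundamental group. Hence $S_j$ is maximal.
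\end{proof}

Our arguments leave two problems open.

\begin{question}
Does the finiteness in Theorem~\ref{main}(3) hold for $n\geq3$ when $B$ is not adjoint nef?
\end{question}

\begin{question}
By Theorem~\ref{main}(1), a toric contact structure on $S^2\times S^3$ whose torus contains no free Reeb circle is not contactomorphic to any Boothby--Wang manifold. What is the exact number of toric actions for each of these structures?
\end{question}

\end{document}
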